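\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
On every compact K\"ahler manifold we find two K\"ahler metrics whose connecting geodesic is $C^\infty$ at all intermediate times, and yet is degenerate on an open set. Over any bordered Riemann surface we find K\"ahler boundary data for which the solution of the complex Homogeneous Monge-Amp\`ere Equation is smooth in the interior and has rank zero on an open set. An explicit example on $\PP^1$ shows that the rank can drop even when the boundary data and the interior solution are real-analytic.
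\end{abstract}

\title[Smooth solutions without maximal rank]{Smooth Solutions of the Complex Homogeneous Monge-Amp\`ere Equation without Maximal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, a compact Riemann surface $B$ with non-empty smooth boundary, and K\"ahler potentials $\phi_\tau$ depending smoothly on $\tau\in\partial B$. The Dirichlet problem for the complex Homogeneous Monge-Amp\`ere Equation (HMAE) is
\begin{equation}\label{eq:hmae}
\Omega:=\pi_X^*\omega+dd^c\Phi\ge0,\qquad \Omega^{n+1}=0,\qquad \Phi(\cdot,\tau)=\phi_\tau\ \text{ for }\tau\in\partial B .
\end{equation}
It has a unique continuous weak solution on $X\times B$. This solution has \emph{maximal rank} if every $\omega_\tau:=\omega+dd^c\Phi(\cdot,\tau)$ is strictly positive. When $B$ is an annulus and the data are constant on each boundary circle, $\Phi$ is the geodesic between two K\"ahler potentials, and maximal rank means that the geodesic consists of metrics.

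Ross and Witt Nystr\"om \cite{RWRank} showed that maximal rank can fail. They expected the fibrewise Laplacian of their solution to jump at the edge of the degenerate set, and asked whether the rank can drop for a solution that is smooth. This goes to the heart of the constant rank problem, since constant rank theorems are statements about classical solutions at interior points. We show that no amount of interior regularity prevents the rank from dropping, even along a geodesic.

\begin{theorem}\label{thm:geod}
On every compact K\"ahler manifold $(X,\omega)$ there are K\"ahler potentials $\phi_0,\phi_1$ whose geodesic $(\phi_t)$ is $C^\infty$ on $X\times(0,1)$, and such that for every $0<t<1$ the form $\omega+dd^c\phi_t$ is degenerate on a non-empty open set.
\end{theorem}

A more precise version is Theorem \ref{thm:precise}. If the boundary data are allowed to vary along $\partial B$, all the eigenvalues can be made to vanish together.

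\begin{theorem}\label{thm:disc}
For every $(X,\omega)$ and every $B$ there is a smooth family of K\"ahler potentials $(\phi_\tau)_{\tau\in\partial B}$ for which the solution of \eqref{eq:hmae} is $C^\infty$ on $X\times(B\setminus\partial B)$, and $\Omega=0$ on an open set meeting every interior fibre.
\end{theorem}

The phenomenon does not depend on the existence of flat functions.

\begin{theorem}\label{thm:analytic}
Let $(X,\omega)=(\PP^1,\omega_{FS})$ with affine coordinate $w$, let $B=\Dbar$, and set
$$\phi(w)=\tfrac12\log\big(1+|w|^4+(\Im w)^2\big)-\log(1+|w|^2),\qquad \phi_\tau(w)=\phi(w/\tau).$$
Then $\phi$ is a real-analytic K\"ahler potential and the solution of \eqref{eq:hmae} is real-analytic on $\PP^1\times\D$. The form $\Omega$ vanishes along $\{0\}\times\D$, and $\omega_\tau>0$ at all other points.
\end{theorem}

These results answer the first question of \cite[\S3.2]{RWRank} positively, with smoothness understood in the interior. Our solutions are not $C^2$ up to $X\times\partial B$, because they degenerate on fibres arbitrarily close to it. We do not settle the version of that question which demands smoothness up to the boundary. We do prove in Section \ref{sec:discussion} that over the disc such a solution has maximal rank as soon as it has maximal rank along one harmonic disc.

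\subsection{Comparison with other work}
Constant rank theorems hold for convex solutions of many elliptic equations; see for example \cite{CF,BG}. The degenerate case was taken up by Guan-Phong \cite{GP}. For the HMAE the rank is known to be maximal under hypotheses of strong convexity or smallness, by work of Lempert \cite{Le} and Hu \cite{Hu} among others. In general the solution is $C^{1,1}$ \cite{Ch,CTW}, and it need not be regular \cite{Do,LV,DL}.

The closest earlier work is \cite{RWRank}, together with the recent constructions of degenerate weak geodesics by Xiao-Yao \cite{XY} and Guo-Sheng \cite{GS}. In particular \cite{XY} gives weak geodesics on compact K\"ahler manifolds that degenerate on open sets. What is new here is that the degenerate solutions are smooth throughout the interior. To our knowledge no such example was known with K\"ahler boundary data.

Our construction uses several known ideas. That an arc in a contact set produces degeneracy comes from \cite{RWRank}. Solutions are described by Legendre transforms of envelopes in \cite{RWDisc,DR}, and boundary data are read off from a prescribed family of domains in \cite{RWDisc,RWApp}. Formula \eqref{eq:Fa} is modelled on the Buyarov-Rakhmanov formula for equilibrium measures \cite{BR}. The discs in Section \ref{sec:disc} are those of Lempert \cite{Le} and Donaldson \cite{Do}, and of the complex interpolation of convex functions \cite{CS,BCKR}.

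\section{Main Theorem}\label{sec:main}

\subsection{Notations}
We normalise $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c\log|z|^2=\delta_0$. A function of $t\in[0,1]$ is regarded as a function of $\tau$ with $t=\Re\tau$. By the comparison principle, a continuous function that satisfies \eqref{eq:hmae} and is smooth in the interior is the weak solution.

A \emph{local geodesic} is a continuous function $u$ on $\C^n\times[0,1]$ that is smooth, plurisubharmonic and satisfies $(dd^cu)^{n+1}=0$ for $0<t<1$, and whose endpoints $u(\cdot,0)$, $u(\cdot,1)$ are smooth and strictly plurisubharmonic. It is \emph{compactly supported} if, outside a compact subset of $\C^n$, it equals a fixed function $q$ that is a positive Hermitian form plus a constant.

Every K\"ahler class contains a form that is flat near a given point, as one sees by cutting off the higher order terms of a local potential. After a linear change of coordinates this form is $\epsilon\,dd^cq$ on a chart containing the support of $u-q$, for some $\epsilon>0$. Then $\epsilon(u-q)$, extended by zero, is a geodesic on $X$. So it suffices to work in $\C^n$.

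\subsection{Statement of Main Theorem}

\begin{theorem}\label{thm:precise}\
\begin{enumerate}
\item For every compact $E\subset\mathbb R$ there is a compactly supported local geodesic $u$ on $\C$ such that, for each $0<t<1$, the zero set of $dd^cu(\cdot,t)$ is the image of $E\times S^1$ under a smooth embedding $\mathbb R\times S^1\to\C$.
\item For $n\ge2$ there is a compactly supported local geodesic on $\C\times\C^{n-1}$ that equals $u(z,t)+A|w|^2$ for $|w|<1$, where $u$ is as in (1) and $A>0$.
\end{enumerate}
\end{theorem}

Taking $E$ to be an interval gives Theorem \ref{thm:geod}.

\subsection{Geodesics from families of annuli}
Fix $a_+>0$. For $0<a<a_+$ let $K_0(a)\ni\infty$ and $K_1(a)\ni0$ be disjoint compact subsets of $\PP^1$ whose complement $D_a$ is conformally an annulus. Let $h_a$ be the continuous function that equals $j$ on $K_j(a)$ and is harmonic on $D_a$. Write
$$dd^ch_a=\mu_0(a)-\mu_1(a),$$
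where $\mu_j(a)$ is a positive measure on $K_j(a)$. Along a smooth boundary it is $\frac1{4\pi}|\nabla h_a|$ times arclength. Let $\lambda$ be smooth and non-decreasing on $[0,\infty)$, with $\lambda(0)=0$, and constant on $[a_+,\infty)$.

\begin{definition}
These data are \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $K_0(a)$ decreases and $K_1(a)$ increases with $a$. The function $h_a(z)$ is continuous in $(a,z)$. Where $z\in D_a$ it is smooth and $\partial_ah_a(z)>0$.
\item[(A2)] For $a$ near $0$ and near $a_+$,
$$K_1(a)=\{|z|^2\le a\},\qquad K_0(a)=\{|z|^2\ge ae^{\delta(a)}\},\qquad \lambda'(a)=\delta(a).$$
Here $\delta=1$ near $0$. Near $a_+$ the function $\delta$ is smooth, vanishes exactly for $a\ge a_+$, and satisfies $a\delta'>-1$.
\item[(A3)] The measures $\omega_j:=\int\mu_j(a)\,d\lambda(a)$, extended by $dd^c|z|^2$ on $\{|z|^2\ge a_+\}$, are smooth positive forms on $\C$.
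\end{enumerate}
\end{definition}

The point of the definition is that $\lambda'$ is allowed to vanish.

\begin{proposition}\label{prop:synthesis}
Given admissible data, choose $\varphi$ with $dd^c\varphi=\omega_0$ and set
$$u(z,t)=\varphi(z)+\int_0^{a_+}\big(t-h_a(z)\big)_+\,d\lambda(a)-t\lambda(a_+).$$
Then $u$ is a local geodesic from $\omega_0$ to $\omega_1$, and $u=\varphi$ for $|z|^2\ge a_+$. For $0<t<1$ the zero set of $dd^cu(\cdot,t)$ is the union of the curves $\{h_a=t\}$ over those $a\in(0,a_+)$ with $\lambda'(a)=0$.
\end{proposition}

\begin{proof}
Continuity of $u$ and the equality $u=\varphi$ for $|z|^2\ge a_+$ are clear. Also $u(\cdot,0)=\varphi$, while $u(\cdot,1)=\varphi-\int h_a\,d\lambda$ is a potential for $\omega_1$. Put
$$\psi_a=\varphi-\int_0^ah_b\,d\lambda(b).$$
Then
\begin{equation}\label{eq:psi}
dd^c\psi_a=\Big(\omega_0-\int_0^a\mu_0(b)\,d\lambda(b)\Big)+\int_0^a\mu_1(b)\,d\lambda(b)
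\end{equation}
is a positive measure carried by $K_0(a)\cup K_1(a)$. So $\psi_a$ is subharmonic, and harmonic on $D_a$. Since $h_a$ increases with $a$,
$$u(z,t)=\max_a\big[\psi_a(z)+(\lambda(a)-\lambda(a_+))t\big].$$
In particular $u$ is plurisubharmonic.

Suppose $0<|z|^2<a_+$ and $0<t<1$. By (A1) and (A2) there is a unique $a=a(z,t)$ with $h_a(z)=t$. It is a smooth function of $(z,t)$, and the maximum is attained there. The function $\psi_a(z)$ is smooth in $(a,z)$ near any $(a_*,z_*)$ with $z_*\in D_{a_*}$, because $\psi_a=\psi_{a_*}-\int_{a_*}^ah_b\,d\lambda(b)$. Hence $u$ is smooth. The $a$-derivative of the expression in brackets is $\lambda'(a)(t-h_a)$, so differentiating twice gives
\begin{equation}\label{eq:levi}
dd^cu=\frac{\lambda'(a)}{\partial_ah_a}\;d(t-h_a)\wedge d^c(t-h_a),
\end{equation}
where $a$ is frozen in the differentials. This form has rank at most one. As $D_a$ is an annulus, $h_a$ has no critical points in it. So the restriction of \eqref{eq:levi} to a fibre vanishes exactly when $\lambda'(a)=0$.

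Near $z=0$ and near $\{|z|^2\ge a_+\}$, the equation $h_a(z)=t$ reads
$$|z|^2=ae^{(1-t)\delta(a)}.$$
By (A2) this defines a smooth function $a(z,t)$ there for all $0\le t\le1$. As $\partial_tu=\lambda(a(z,t))-\lambda(a_+)$, the function $u$ is smooth there too, and the HMAE holds by continuity. In these regions \eqref{eq:levi} gives $dd^cu(\cdot,t)=\frac1{2\pi}da\wedge d\arg z$, which extends as a positive form across $z=0$ and $|z|^2=a_+$.
\end{proof}

\subsection{A family with a slit}
We now need annuli that move at positive speed in the sense of (A1), although their boundaries sweep out no area when $\lambda'=0$. We obtain them as images of the slit discs $\Delta_a=\D\setminus[-a,a]$. Let
$$R_a(\xi)=\sqrt{(\xi^2-a^2)(1-a^2\xi^2)}$$
be the branch on $\Delta_a$ that is positive on $(a,1)$. On the unit circle $R_a=\xi|1-a^2\xi^2|$, and $d\xi/R_a$ is purely imaginary along both boundary components. Therefore the harmonic function on $\Delta_a$ equal to $1$ on the slit and $0$ on the circle is
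$$k_a(\xi)=1-c(a)\Re\int_a^\xi\frac{d\eta}{R_a(\eta)},\qquad c(a)^{-1}=\int_a^1\frac{d\eta}{R_a(\eta)},$$
and $|\nabla k_a|=c(a)/|R_a|$. The harmonic function $\partial_ak_a$ is non-negative by the maximum principle and unbounded near $\xi=a$. So it is strictly positive.

Set
$$F_0(\xi)=\frac1{5\xi+2i(\xi^2-1)}.$$
Its only pole in $\D$ is a simple one at $i/2$. We have $F_0(e^{i\theta})=e^{-i\theta}/(5-4\sin\theta)$, and $F_0(0)=i/2$ lies outside this curve. Also $F_0'(0)=5/4$. Choose $a_0$ so small that $\Re F_0'>0$ on $[-a_0,a_0]$ and $F_0([-a_0,a_0])$ lies outside the curve.

Take $0<a_1<a_2<a_0$, and move $E$ into $(a_1,a_2)$ by an affine map. Let $m\ge0$ be a smooth function on $[0,a_0]$ that vanishes near $0$, is small in $C^1$, and whose zero set in $[a_1,a_0]$ is $E$. Define
\begin{equation}\label{eq:Fa}
\lambda'(a)=\frac{m(a)}{c(a)},\qquad F_a(\xi)=F_0(\xi)-\int_0^a\frac{m(b)}{R_b(\xi)}\,db\quad(\xi\in\Delta_a).
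\end{equation}
The integrand is uniformly integrable in $b$. Hence $F_a$ extends continuously to the circle and to each side of the slit, jointly with $a$. We compute these boundary values.

On the circle $F_a(e^{i\theta})=r(a,\theta)e^{-i\theta}$, where
$$r(a,\theta)=\frac1{5-4\sin\theta}-\int_0^a\frac{m(b)\,db}{|1-b^2e^{2i\theta}|}.$$
At a point $s$ of the slit, $R_b(s)$ is real for $b<|s|$. For $b>|s|$ it equals $\pm i|R_b(s)|$ on the upper and lower side respectively. Substitute $b=|s|\sin v$ in the first range and $b=\sqrt{s^2+\sigma^2}$ in the second. We find that the two sides of the slit are mapped to $G(s,\pm\sqrt{a^2-s^2})$, where
\begin{align*}
G(s,\sigma)&=x(s)+i\Im F_0(s)+i\int_0^\sigma g(s,\sigma')\,d\sigma',\\
x(s)&=\Re F_0(s)-\operatorname{sign}(s)\int_0^{\pi/2}\frac{m(|s|\sin v)\,dv}{\sqrt{1-s^4\sin^2v}},\\
g(s,\sigma)&=\frac{m(b)}{b\sqrt{1-b^2s^2}},\qquad b=\sqrt{s^2+\sigma^2}.
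\end{align*}
Because $m$ vanishes near $0$, all three functions are smooth. Because $m$ is small, $r>0$ and $x'>0$, and the sets
$$K_0(a)=\{\rho e^{-i\theta}:0\le\rho\le r(a,\theta)\},\qquad K_1(a)=G(\{s^2+\sigma^2\le a^2\})$$
are disjoint. We regard them as subsets of the sphere with coordinate $\zeta$.

\begin{lemma}\label{lem:slit}\
\begin{enumerate}
\item $F_a$ maps $\Delta_a$ conformally onto $D_a=\PP^1\setminus(K_0(a)\cup K_1(a))$, and (A1) holds for $a_1\le a\le a_2$.
\item Where $m(a)>0$, both boundaries of $D_a$ are smooth Jordan curves that move with non-zero normal velocity.
\item The measures $\int_{a_1}^{a_2}\mu_j(a)\,d\lambda(a)$ are the restrictions of smooth positive forms to $K_0(a_1)\setminus K_0(a_2)$ and $K_1(a_2)\setminus K_1(a_1)$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Orient $\partial\Delta_a$ as a boundary. The image of the circle winds $-1$ times around interior points of $K_0(a)$. Since $x'>0$ and $g\ge0$, the image of the slit winds $-1$ times around interior points of $K_1(a)$. Neither curve winds around any other point. As $F_a$ has one pole, it takes every value in $D_a$ exactly once, and takes no value interior to $K_0(a)$ or $K_1(a)$.

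Suppose it took a value on one of the boundary curves. That value is also a limit of $F_a$ at $\partial\Delta_a$. Since $F_a$ is open and the curves are nowhere dense, some nearby value off the curves would be taken twice, which is impossible. So $F_a$ is conformal onto $D_a$, and $h_a=k_a\circ F_a^{-1}$.

The required continuity and smoothness of $h_a$ follow from those of $F_a$ and $k_a$. The sets $K_j(a)$ are monotone by their definition, so the harmonic function $\partial_ah_a$ is non-negative. Its value at $\zeta=\infty$ is $\partial_ak_a(i/2)>0$. So it is positive throughout $D_a$.

(2) When $m(a)>0$ we have $\partial_ar<0$. Moreover $G$ has Jacobian $x'g>0$ along the circle of radius $a$, and is injective on that circle.

(3) The measures $\mu_j(a)$ are the images under $F_a$ of $\frac1{4\pi}|\nabla k_a|$ times arclength on the circle and on the two sides of the slit. To see this, apply conformal invariance to $\max(\epsilon,\min(h_a,1-\epsilon))$ and let $\epsilon\to0$. Now $\lambda'(a)|\nabla k_a|=m(a)/|R_a|$.

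On the circle this equals $|\partial_ar|$. So the first measure is $\frac1{4\pi}d\rho\,d\theta$ in the polar coordinates $\zeta=\rho e^{-i\theta}$.

On the slit, $m(a)|R_a(s)|^{-1}\,ds\,da=g(s,\sigma)\,ds\,d\sigma$, and $g=\partial_\sigma\Im G$. So the second measure is
$$\frac1{4\pi}\,ds\,d(\Im\zeta)=\frac{d(\Re\zeta)\,d(\Im\zeta)}{4\pi\,x'(s)},\qquad s=x^{-1}(\Re\zeta).$$
Both forms are smooth and positive, whatever the zero set of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}

\begin{proof}[Proof of (1)]
Choose a M\"obius coordinate $z$ for which $0$ is interior to $K_1(a_1)$ and $\infty$ is interior to $K_0(a_2)$. Near $a_1$ and $a_2$ the boundaries are smooth curves moving with non-zero normal velocity. We continue them, keeping this property, to an interval $(0,a_+)$ so that they are the circles of (A2) near its ends. As $a$ decreases from $a_1$, first shrink $\partial K_1$ to a tiny circle about $0$ while $\partial K_0$ barely moves, and then shrink $\partial K_0$. As $a$ increases from $a_2$, do the same about $\infty$ with the roles exchanged. In this way the two curves stay disjoint. Extend $\lambda'$ so that it is positive on $(0,a_+)\setminus E$ and satisfies (A2).

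Wherever the curves are smooth and move with non-zero velocity, $h_a$ is smooth up to the boundary jointly with $a$. There the Hopf lemma gives $|\nabla h_a|>0$ and $\partial_ah_a>0$ on $\partial D_a$, hence $\partial_ah_a>0$ on $\overline D_a$. It follows that $\omega_j$ is smooth and positive on the region swept out by such curves. Near $z=0$ and $|z|^2=a_+$ the same holds by (A2), since there $\omega_j$ is the image of $\frac1{2\pi}da\,d\arg z$. Together with Lemma \ref{lem:slit} this shows that the data are admissible.

Proposition \ref{prop:synthesis} now gives a local geodesic. For fixed $t$ the curves $\{h_a=t\}$, $a_1<a<a_2$, smoothly foliate an annulus, so the zero set is as claimed.

To obtain compact support, take $R^2>a_+$ and $q=M(|z|^2-R^2)$ with $M$ large. Then $q<\varphi-1$ near $\{|z|^2\le a_+\}$ and $q>\varphi+1$ near $|z|=R+1$. Replace $\varphi$ by a regularised maximum of $\varphi$ and $q$ on $\{|z|\le R+1\}$, and by $q$ outside. This changes $u$ only where it is independent of $t$.
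\end{proof}

\begin{proof}[Proof of (2)]
We first join $u$ to the trivial geodesic $q$. Let $m_1\ge0$ be smooth, positive on $E$, and compactly supported in $(a_1,a_2)$. Repeat the construction with $m+pm_1$, for $0\le p\le1$. If $m_1$ is small, the curves near $a_2$ change little, so their continuation can be chosen to depend smoothly on $p$. The forms $\omega_j$ then depend smoothly on $p$, by the formulas in Lemma \ref{lem:slit}.

Take $\varphi$ to be the logarithmic potential of the restriction of $\omega_0$ to a fixed large disc. Then $\psi_a$ is the logarithmic potential of the restriction of \eqref{eq:psi} to that disc. This measure is the image of a density depending smoothly on $p$ under boundary parametrisations depending smoothly on $p$. So $\psi_a$ is smooth in $p$ at points of $D_a$, and the geodesics are jointly smooth in $(p,z,t)$ for $0<t<1$. The same $q$ may be used for all of them.

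For $p=1$ all the boundary curves are smooth and move with non-zero velocity. Hence $a(z,t)$ is smooth for $0\le t\le1$, and the corresponding geodesic $\tilde u$ is smooth and strictly subharmonic in $z$ on all of $\C\times[0,1]$. Continue the path by $\tilde u(z,\nu t)$ and then by $\nu\tilde u(z,0)+(1-\nu)q$, with $\nu$ going from $1$ to $0$ each time.

After reparametrising, we have local geodesics $u^p$ for $p>0$, all equal to $q$ outside one fixed disc, with
$$u^p=u\ \text{ for }p\le1,\qquad u^p=q\ \text{ for }p\ge2.$$
They are jointly smooth for $0<t<1$, and so are their endpoints. By the comparison principle $u^p$ is uniformly Lipschitz in $p$. Applied to the subsolution $\frac12(u^{p+\epsilon}+u^{p-\epsilon})$, the same principle gives $\partial_p^2u^p\le C$.

Fix $A>2C$. For $w\in\C^{n-1}\setminus\{0\}$ set
$$U(z,w,t)=\max_{p>0}\big[A(p\log|w|^2-p\log p+p)+u^p(z,t)\big].$$
The second $p$-derivative of the bracket is $-1/\kappa$, where $\kappa:=(A/p-\partial_p^2u^p)^{-1}>0$. So the maximum is attained at a unique $p$, and $U$ is continuous. By the implicit function theorem $U$ is smooth for $0<t<1$ and has smooth endpoints.

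For $|w|<1$ the maximum is at $p=|w|^2$ and $U=u+A|w|^2$, so $U$ extends across $w=0$. Likewise $U=q+A|w|^2$ when $|w|^2\ge2$ or $|z|$ is large. Finally, with $p$ frozen at the maximum and $\gamma=A\log|w|^2+\partial_pu^p$,
$$dd^cU=dd^cu^p+Ap\,dd^c\log|w|^2+\kappa\,d\gamma\wedge d^c\gamma .$$
The three terms are semipositive, of ranks at most $1$, $n-2$ and $1$. Hence $(dd^cU)^{n+1}=0$. The same formula holds on the fibres $t=0,1$. There a null vector has no $z$-component by the first term, is a multiple of $w$ by the second, and is then zero by the third. So the endpoints are strictly plurisubharmonic.
\end{proof}

\section{Solutions over the Disc}\label{sec:disc}

\subsection{Convex boundary data}
Let $V$ be $\C^N$, or $\C^N\setminus\{0\}$. Let $F(\tau,v)$ be continuous on $\partial\D\times\C^N$ and convex in $v$. Assume that on $\partial\D\times V$ it is smooth, and strictly plurisubharmonic in $v$. Write $\partial F=(\partial F/\partial v_j)_j$ and $\langle\xi,v\rangle=\sum\xi_jv_j$.

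A \emph{stationary disc} is a smooth map $(v,\xi):\Dbar\to V\times\C^N$, holomorphic on $\D$, with
$$\xi(\tau)=\partial F(\tau,v(\tau))\quad\text{for }\tau\in\partial\D.$$
Let $Q_\tau\ge0$ be the real Hessian of $F(\tau,\cdot)$ at $v(\tau)$. A \emph{null field} along the disc is a continuous map $J:\Dbar\to\C^N$, holomorphic on $\D$, with $Q_\tau(J(\tau))=0$ for all $\tau\in\partial\D$. We shall use two hypotheses.
\begin{enumerate}
\item[(H1)] A null field that vanishes at a point of $\D$ vanishes identically.
\item[(H2)] Stationary discs exist. Those for which $v(\D)$ meets a given compact subset of $V$ all have $v(\Dbar)$ inside one compact subset of $V$.
\end{enumerate}
Note that (H1) allows non-zero null fields. These will be the source of the degeneracy.

\begin{lemma}\label{lem:unique}
Under (H1), two stationary discs with $v_1(\tau_0)=v_2(\tau_0)$ for some $\tau_0\in\D$ coincide.
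\end{lemma}

\begin{proof}
The function $\Re\langle\xi_1-\xi_2,v_1-v_2\rangle$ is harmonic, vanishes at $\tau_0$, and is non-negative on $\partial\D$ by convexity. So it vanishes on $\partial\D$. Then $F(\tau,\cdot)$ is affine on each segment $[v_1(\tau),v_2(\tau)]$, so $v_2-v_1$ is a null field along the first disc. Now apply (H1).
\end{proof}

\begin{proposition}\label{prop:convex}
Assume (H1) and (H2). Then the graphs of the maps $v$ form a smooth foliation of $V\times\D$. Let $\Phi$ be the function whose restriction to each graph is the harmonic extension of $F(\tau,v(\tau))$. Then $\Phi$ is smooth and plurisubharmonic, satisfies the HMAE, and has continuous boundary values $F$. If $F$ is real-analytic, so is $\Phi$.

Moreover, the real Hessian of $\Phi(\cdot,\tau_0)$ at $v(\tau_0)$ vanishes exactly on the vectors $J(\tau_0)$ with $J$ a null field.
\end{proposition}

\begin{proof}
Since $F$ is strictly plurisubharmonic, the set $\{(\tau,v,\partial F(\tau,v))\}$ is totally real. We use the following standard facts about holomorphic maps with boundary on a smooth totally real submanifold \cite[Theorems B.4.1, B.4.2]{MS}. Such maps are smooth if they are $C^1$. A sequence of them with values in a compact set and bounded first derivatives subconverges locally in $C^\infty$.

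\emph{Openness.} Let $\Pi$ be the projection onto strictly negative Fourier modes. On holomorphic maps $v$ of class $C^{1,1/2}$, stationarity is the equation $\Pi\,\partial F(\cdot,v)=0$. Its linearisation is
$$J\mapsto\Pi\,\dot\xi,\qquad \dot\xi_j=\sum_k\big(F_{j\bar k}\bar J_k+F_{jk}J_k\big).$$
Restrict this to $\{J(0)=0\}$. It is then a Toeplitz operator with positive definite symbol plus a Hankel operator with smooth symbol, so it is Fredholm of index zero.

Call $J$ a \emph{Jacobi field} if $\Pi\dot\xi=0$, so that $\dot\xi$ extends holomorphically. On $\partial\D$ we have $Q_\tau(J)=2\Re\langle\dot\xi,J\rangle$. Hence, with $\nu_{\tau_0}$ the harmonic measure of $\tau_0$,
\begin{equation}\label{eq:hess}
2\Re\langle\dot\xi(\tau_0),J(\tau_0)\rangle=\int_{\partial\D}Q_\tau(J(\tau))\,d\nu_{\tau_0}(\tau).
\end{equation}
So a Jacobi field vanishing at some $\tau_0\in\D$ is null, and therefore zero by (H1). Thus the restricted linearisation is invertible. By the implicit function theorem the stationary discs form a manifold of dimension $2N$ whose tangent vectors are the Jacobi fields. For each $\tau_0\in\D$, the evaluation $v\mapsto v(\tau_0)$ is then a local diffeomorphism. If $F$ is real-analytic, so are this manifold and the evaluation map, jointly in $\tau_0$.

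\emph{Compactness.} Take a sequence of stationary discs with $v(\Dbar)$ in a fixed compact subset of $V$. Then $\xi$ is uniformly bounded too. Suppose the derivatives are unbounded, and rescale at the points where they are largest. The limit is a non-constant bounded holomorphic map $(v,\xi)$. By Liouville's theorem its domain is a half-plane, and on the boundary $\xi=\partial F(\tau_*,v)$ for a fixed $\tau_*$.

Fix a boundary point $s_0$. The bounded harmonic function
$$\Re\langle\xi-\xi(s_0),v-v(s_0)\rangle$$
is non-negative on the boundary and vanishes to second order at $s_0$. By the Hopf lemma it is zero. As in Lemma \ref{lem:unique}, the boundary values of $v-v(s_0)$ then lie in the kernel of the real Hessian of $F(\tau_*,\cdot)$ at $v(s_0)$. This kernel is totally real, by strict plurisubharmonicity. So $v$ is constant, and hence so is $\xi$, a contradiction. The sequence therefore subconverges smoothly.

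\emph{Conclusion.} By (H2) each evaluation map has non-empty open and closed image in $V$. By Lemma \ref{lem:unique} it is injective. This gives the foliation, and shows that $\Phi$ is smooth, or real-analytic if $F$ is. Compactness shows that $\Phi$ has continuous boundary values $F$.

For a stationary disc $(v,\xi)$ consider the pluriharmonic function
$$\ell(y,\tau)=\Phi(v(\tau),\tau)+2\Re\langle\xi(\tau),y-v(\tau)\rangle .$$
By convexity $\ell\le F$ over $\partial\D$. The maximum principle along the leaves gives $\ell\le\Phi$, with equality on the graph of $v$. So $\Phi$ is the maximum of these functions. It is therefore plurisubharmonic, and it satisfies the HMAE because it is harmonic along the leaves.

It also follows that $\partial\Phi(\cdot,\tau)=\xi(\tau)$ at $v(\tau)$. So the left side of \eqref{eq:hess} is the real Hessian of $\Phi(\cdot,\tau_0)$ evaluated on $J(\tau_0)$. Every vector is the value at $\tau_0$ of a unique Jacobi field, and every null field is a Jacobi field, with $\dot\xi=0$. The last statement follows.
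\end{proof}

Below, $\tau^{1/2}$ occurs only in expressions that do not depend on its sign. Comparing Fourier coefficients shows that, for $J$ holomorphic,
\begin{equation}\label{eq:real}
\begin{aligned}
\tau^{-1/2}J\ \text{ is real on }\partial\D&\iff J=c+\bar c\tau\ \text{ for a constant }c,\\
\tau^{1/2}J\ \text{ is real on }\partial\D&\iff J=0.
\end{aligned}
\end{equation}
Observe that $c+\bar c\tau$ has no zero in $\D$ unless $c=0$.

\subsection{Proof of Theorem \ref{thm:disc}}
Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,1]$, $\chi>0$ on $(1,\infty)$, and $\chi(s)=s+C$ for $s\ge4$. Let $\eta\ge0$ be a radial cut-off function on $\C^n$, equal to $1$ for $|v|\le2$ and to $0$ for $|v|\ge3$. On $V=\C^n$ set
\begin{equation}\label{eq:F}
F(\tau,v)=\chi(|v|^2)+\epsilon\,\eta(v)\,|\Im(\tau^{-1/2}v)|^2 .
\end{equation}
For small $\epsilon>0$ its real Hessian satisfies $Q(J)\ge2\epsilon|\Im(\tau^{-1/2}J)|^2$ at every point. So $F$ is convex. It is strictly plurisubharmonic because $Q(J)+Q(iJ)\ge2\epsilon|J|^2$.

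By \eqref{eq:real} every null field has the form $c+\bar c\tau$, which gives (H1). The constant discs with $|v|\ge3$ are stationary. By Lemma \ref{lem:unique} all other stationary discs stay in $\{|v|\le3\}$, which gives (H2).

Proposition \ref{prop:convex} now provides a solution $\Phi$ that is smooth on $\C^n\times\D$ and equals $|v|^2+C$ for $|v|\ge3$. For $|c|<1/2$, the boundary of $v=c+\bar c\tau$ lies in the set where $F$ takes its minimum value $0$. So this disc is stationary, with $\xi=0$, and
$$\Phi=0\quad\text{on the open set}\quad\{(c+\bar c\tau,\tau):|c|<\tfrac12,\ \tau\in\D\}.$$

Transplanting a small multiple of $\Phi-|v|^2-C$ into a flat chart of $X$ proves the theorem for $B=\Dbar$. For general $B$, Ahlfors' theorem \cite{Ah} gives a non-constant holomorphic map $B\to\Dbar$ that is smooth up to the boundary and takes $\partial B$ to $\partial\D$. Pulling back by this map completes the proof.\qed

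\subsection{A specific example}
We now prove Theorem \ref{thm:analytic}. On $V=\C^2\setminus\{0\}$, with $v=(x,y)$, take
$$F(\tau,v)=|x|^4+|y|^4+\big(\Im(\tau^{-1/2}y\bar x)\big)^2 .$$
Let $M$ be the real $2\times2$ matrix whose rows are the complex numbers $x$ and $-i\tau^{-1/2}y$. Then
$$2F=|x|^4+|y|^4+\operatorname{tr}\big((MM^T)^2\big).$$
The last term is the fourth power of a norm on matrices, so it is convex. Hence $F$ is convex, and its real Hessian satisfies
\begin{equation}\label{eq:Q}
Q(J)\ge2\big(|x|^2|J_1|^2+|y|^2|J_2|^2\big).
\end{equation}
On the axes we have more precise information. At $y=0$, the form $Q$ is a positive definite form in $J_1$ plus $2(\Im(\tau^{-1/2}J_2\bar x))^2$. At $x=0$, it is a positive definite form in $J_2$ plus $2(\Im(\tau^{1/2}J_1\bar y))^2$. In particular $F$ is strictly plurisubharmonic on $V$.

Since $F(\tau,\beta v)=|\beta|^4F(\tau,v)$, a stationary disc has $\langle\xi,v\rangle=2F$ on $\partial\D$. This holomorphic function has real boundary values, so it is a constant $2\kappa>0$, and $F=\kappa$ along the boundary of the disc. The maximum principle gives $|v|\le C\kappa^{1/4}$ and $|\xi|\le C\kappa^{3/4}$. The identity $\langle\xi,v\rangle=2\kappa$ then gives $|v|\ge C^{-1}\kappa^{1/4}$. As $v\equiv(1,0)$ is stationary, (H2) holds.

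Next we determine the null fields.
\begin{itemize}
\item If neither $x$ nor $y$ vanishes identically, \eqref{eq:Q} shows that the only null field is zero.
\item If $x\equiv0$, then $y$ has no zeros and has constant modulus on $\partial\D$, so it is constant. By \eqref{eq:real} the only null field is again zero.
\item If $y\equiv0$, then $x$ is constant for the same reason. The null fields are exactly those with $J_1=0$ and $J_2\bar x=c+\bar c\tau$.
\end{itemize}
So (H1) holds, and Proposition \ref{prop:convex} gives a real-analytic function $\Phi>0$ on $V\times\D$. It is constant on the leaves, and $\Phi(\beta v,\tau)=|\beta|^4\Phi(v,\tau)$ by uniqueness.

The complex Hessian of $\log\Phi$ is unchanged by adding a radial vector to its argument. On $\ker\partial\Phi$, which is transverse to the radial direction, it is $\Phi^{-1}$ times the complex Hessian of $\Phi$. Thus $\frac12dd^c\log\Phi$ descends to a semipositive form $\Omega$ on $\PP^1\times\D$. It vanishes along the leaves, so $\Omega^2=0$. The same argument, applied to $F(1,\cdot)$, shows that $\phi$ is a K\"ahler potential.

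At points with $y\ne0$, the real Hessian of $\Phi(\cdot,\tau)$ is positive definite, and so $\omega_\tau>0$. At $v=(1,0)$ we have $\Phi=1$ and $\partial\Phi/\partial y=0$ for every $\tau$, and the real Hessian vanishes in all $y$-directions. So $\Omega=0$ along $\{0\}\times\D$. It follows that
$$\tfrac12\log\Phi\big((1,w),\tau^2\big)-\log(1+|w|^2)$$
is the solution with boundary data $\phi(w/\tau)$, and that it has the stated properties.\qed

\section{Discussion}\label{sec:discussion}

\subsection{What is going on?}
Both constructions separate two things that are usually studied together: the family of leaves, and the transverse measure carried by it. The leaves continue to move regularly in the interior while their boundaries slide along a set of zero volume. In Section \ref{sec:main} this is the tip of a slit advancing, which changes harmonic measure to first order but sweeps out no area. In Section \ref{sec:disc} it is the family $c+\bar c\tau$, which fills an open set for $|\tau|<1$ and collapses onto a real subspace for $|\tau|=1$. The transverse measure is inherited from the boundary metrics, so it vanishes, although the foliation stays smooth.

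This can happen within the class of examples considered in \cite{RWRank}. Take $n=1$ in \eqref{eq:F}. Then $F(1,\cdot)\ge0$, with equality exactly on the arc $[-1,1]$. Extend a small multiple of $F(1,\cdot)$ radially from $\{|w|\le4\}$ to a function $\phi+\log(1+|w|^2)$, with $\phi$ a K\"ahler potential on $\PP^1$. This $\phi$ satisfies the hypotheses of \cite[Theorem 2.1]{RWRank}, and the solution with data $\phi(w/\tau)$ is smooth on $\PP^1\times\D$. Its fibrewise Laplacian therefore tends to zero at the edge of the degenerate set. So the jump predicted in \cite[\S3.2]{RWRank} need not occur.

\subsection{Smoothness up to the boundary}
The solutions in Section \ref{sec:disc} have many harmonic discs along which the rank is maximal. The next result shows that any such solution without maximal rank must be singular somewhere on $X\times\Dbar$.

\begin{proposition}\label{prop:closed}
Suppose that the solution of \eqref{eq:hmae} is smooth on $X\times\Dbar$. Suppose also that there is a smooth map $f:\Dbar\to X$, holomorphic on $\D$, such that $\Omega$ pulls back to zero on its graph and $\omega_\tau>0$ at $f(\tau)$ for every $\tau$. Then the solution has maximal rank.
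\end{proposition}

\begin{proof}
Let $U$ be the open set on which $\omega_\tau>0$. It contains a collar of $X\times\partial\D$. On $U$ the kernel of $\Omega$ defines a foliation by complex curves transverse to the fibres, whose holonomy preserves the forms $\omega_\tau$. Let $A$ be the set of $x\in X$ for which the leaf through $(x,1)$ is the graph of a map $f_x:\Dbar\to X$. This set is non-empty by hypothesis. It is open because $\Dbar$ is compact and simply connected.

Let $x_k\in A$ converge to $x$. Over the collar, the maps $f_{x_k}$ are bounded together with their derivatives in $\tau$ and in $x$. Since $f_{x_k}^*\omega=-dd^c\Phi(f_{x_k}(\tau),\tau)$, Stokes' theorem bounds their areas. If their derivatives were unbounded, rescaling would produce a rational curve in some fibre on which $\omega_\tau$ vanishes \cite[\S4.2]{MS}. This is impossible in a K\"ahler class. So a subsequence converges smoothly on $\Dbar$.

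The derivatives $J$ of $f_x$ with respect to $x$ are holomorphic sections of $f_{x_k}^*TX$. These bundles have uniformly bounded curvature, so $\log|J|^2+C|\tau|^2$ is subharmonic for a uniform $C$. Hence the $J$ are uniformly bounded on $\Dbar$. As holonomy preserves $\omega_\tau^n$, we get $\omega_\tau^n\ge c\,\omega^n$ along the graphs, with $c>0$ independent of $k$. The limiting graph thus lies in $U$, and $x\in A$.

Therefore $A=X$. Each map $x\mapsto f_x(\tau)$ is a local diffeomorphism of $X$, hence surjective, and so $U=X\times\Dbar$.
\end{proof}

\subsection{Extensions and Questions}
On a product of Riemann surfaces we may add the geodesics given by Theorem \ref{thm:precise}(1) on the factors. This gives geodesics in every dimension that are smooth for $0<t<1$ and whose metrics vanish completely on an open set. On a general $X$, our geodesics lose only one eigenvalue.

Proposition \ref{prop:closed} leaves the following case of the question of Ross and Witt Nystr\"om.

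\begin{question}
Is there a solution of \eqref{eq:hmae} with K\"ahler boundary data that is smooth on $X\times\Dbar$ and does not have maximal rank?
\end{question}

Such a solution could have no harmonic disc along which the rank is maximal, so it would be quite unlike the examples above. In all of those the degenerate set is a union of leaves and meets every interior fibre. They therefore do not decide the second question of \cite[\S3.2]{RWRank}, which asks whether some interior fibres can be K\"ahler while others are not.

\end{document}
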